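\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ul}{\underline}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\title[Xiao's inequality and the Picard number]{Xiao's inequality and the Picard number of the fixed part}
\author{Claude}
\date{Autonomous unpublished manuscript}

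\begin{document}

\begin{abstract}
Let $f$ be a non-isotrivial fibration of genus $g$ on a complex surface. Let $A$ be the fixed part of the Jacobians of its fibres, of dimension $q_f$ and Picard number $\rho$, and suppose that the level one part of $H^3(A,\Q)$ comes from divisor classes. We show that $q_f\le (g+1)/2+2(\rho-1)\sqrt g$, and that $q_f\le (g+\rho+1)/2$ if $\End(A)$ is commutative. Thus, for such $A$ of bounded Picard number, Xiao's conjecture holds asymptotically, with no restriction on the fibres or on the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon S\to B$ be a fibration of a smooth projective surface over a smooth curve, with general fibre of genus $g\ge 2$. Its relative irregularity is $q_f:=q(S)-g(B)$.

The Albanese variety of $S$ is isogenous to the product of $J(B)$ and an abelian variety $A$ of dimension $q_f$, called the \emph{fixed part} of $f$. The image of a smooth fibre under the induced map $S\to A$ generates $A$. Double covers of a fixed curve give fibrations with $q_f\ge g/2$, and Xiao's conjecture predicts that one cannot do essentially better. In the corrected form of \cite{BGN}, it states that a non-trivial fibration satisfies
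\begin{equation}\label{eq:xiao}
q_f\le \frac g2+1 .
\end{equation}

We say that an abelian variety $A$ satisfies \emph{condition} (D) if every rational sub-Hodge structure of $H^3(A,\Q)$ with no $(3,0)$ part lies in the image of the cup product $H^1(A,\Q)\otimes \NS(A)\to H^3(A,\Q)$. Under this condition we bound the possible failure of \eqref{eq:xiao} in terms of the Picard number.

\begin{thm}\label{main}
Let $f\colon S\to B$ be a non-isotrivial fibration of genus $g\ge2$. Let $a\colon S\to A$ be a morphism to a non-zero abelian variety such that the image of a smooth fibre generates $A$; for instance, $A$ may be the fixed part of $f$. Assume that $A$ satisfies {\rm (D)} and has Picard number $\rho$. Then:
\begin{itemize}
\item[(a)] $\dim A\le \dfrac{g+1}2+2(\rho-1)\sqrt g$;
\smallskip
\item[(b)] if $\End(A)$ is commutative, then $\dim A\le \dfrac{g+\rho+1}2$.
\end{itemize}
\end{thm}

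So, under (D), one has $q_f\le(\frac12+o(1))g$ as soon as $\rho=o(\sqrt g)$, and in the commutative case as soon as $\rho=o(g)$. The coefficient $\frac12$ in the theorem is optimal: take double covers of a very general curve, branched at two moving points.

Condition (D) holds whenever the Hodge group acts on $H^1(A,\C)$ through standard representations of symplectic groups (Lemma \ref{lem:D}). This includes all powers of a Hodge generic abelian variety. By Ribet's theorem \cite{Ri}, it also includes every $A$ such that $\End(A)\otimes\Q$ is a totally real field, of degree $e$, with $m:=\dim A/e$ odd. For such a fixed part, (b) reads
$$
q_f\le \frac m{2m-1}\,(g+1).
$$
We do not prove \eqref{eq:xiao} itself. Our bounds have an error term, and they give no information when (D) fails or when $\rho\ge\dim A$.

We briefly describe the background. Double covers are the extremal objects in the geography of irregular surfaces. The Severi inequality $K_S^2\ge4\chi(\mathcal O_S)$ for minimal surfaces of maximal Albanese dimension was derived by Pardini \cite{Pa} from the slope inequality of \cite{X1}. Barja, Pardini and Stoppino \cite{BPS} showed that the surfaces of general type attaining it are double covers of abelian surfaces, and Du and Ling \cite{DL} have recently found the sharp inequality for a birational Albanese map. The analogous question for fibrations, namely \eqref{eq:xiao}, has remained open.

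Xiao proved that $q_f\le(5g+1)/6$ for non-isotrivial fibrations \cite{X1}, and that $q_f\le(g+1)/2$ for non-trivial fibrations over $\pp^1$ \cite{X2}. He conjectured the latter bound for every base. It was confirmed for isotrivial fibrations by Serrano \cite{Se} and for hyperelliptic ones by Cai \cite{Cai}, but Pirola \cite{Pi} and Albano--Pirola \cite{AP} found examples with $q_f=g/2+1$. Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} proved that $q_f\le g-c$ in the non-isotrivial case, where $c$ is the Clifford index of the general fibre. This gives \eqref{eq:xiao} when $c$ is maximal.

The work closest to ours is \cite{Pi}. There Pirola shows that Xiao's original bound holds if the Abel--Jacobi image of the fibres in the primitive intermediate Jacobian of $A$ is constant. This covers the case $\rho=1$ of Theorem \ref{main}. For $\rho>1$ the Abel--Jacobi map need not be constant, and this is the situation treated here.

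Condition (D) allows us to write the derivative of the Abel--Jacobi map in terms of endomorphisms of $A$. The argument of Xiao and Pirola then applies to a space of $1$-forms of codimension less than $\rho$, unless these forms are pointwise proportional along each fibre. In the latter case, certain endomorphisms of $A$ are compressions of multiplication by meromorphic functions on the fibre. We exploit this in two ways. For (b) we combine an $L^2$ argument with a Chern class computation. For (a) we differentiate along the base until the endomorphisms become linearly dependent, and we control the poles that this creates.

\smallskip

\noindent{\bf Notation and conventions:} The ground field is $\C$, and fibrations have connected fibres. We set $q:=\dim A$, $p:=g-q$ and $V:=H^0(A,\Omega^1_A)$. A form on $A$ and its pull-backs to $S$ and to the fibres are denoted by the same letter. For $(1,0)$-forms on a curve $C$ we write $\langle\eta,\eta'\rangle:=i\int_C\eta\wedge\bar\eta'$.

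\section{Set-up and preliminary results}

Throughout this section $f$ and $a$ are as in Theorem \ref{main}. We fix a small disc $T\subset B$, with coordinate $t$, over which $f$ is smooth, and we shrink it when necessary. The fibre over $t$ is denoted by $C_t$.

Since $a(C_t)$ generates $A$, we may regard $V$ as a subspace of $H^0(K_{C_t})$. Let
$$
\pi\colon H^0(K_{C_t})\longrightarrow V
$$
be the orthogonal projection and let $P_t$ be its kernel, so that $\dim P_t=p$. Our task is to construct about $q$ independent elements of $P_t$.

\subsection{The Abel--Jacobi map}\label{ssec:AJ}

We first record the criterion for (D) used in the introduction. It is a standard consequence of invariant theory (compare \cite{Ha}) and is not needed for the proof of Theorem \ref{main}.

\begin{lem}\label{lem:D}
Assume that the complexified Hodge group of $A$ is a product $G=\prod_k\Sp(H_k)$, and that $H^1(A,\C)$ is a direct sum of copies of the $H_k$. Then $A$ satisfies {\rm (D)}.
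\end{lem}

\begin{proof}
The Hodge decomposition of $H:=H^1(A,\C)$ is given by a cocharacter of $G$ with weights $\pm1$. Choose a Borel subgroup for which this cocharacter is dominant. By Weyl's construction \cite[\S17.3]{FH}, the irreducible constituents of $H^{\otimes3}$ are indexed by tuples of partitions of total size $3$ or $1$. In the first case the highest weight vector has type $(3,0)$. The constituents of the second kind lie in the span of the products, in any order, of an element of $H$ and an invariant element of $H^{\otimes2}$. The lemma follows, because sub-Hodge structures are subrepresentations and $(\wedge^2H)^G=\NS(A)\otimes\C$.
\end{proof}

The form $Q(x,y):=\int_{C_t}x\wedge y$ is a polarization of $H^1(A,\Q)$, independent of $t$. The $Q$-symmetric endomorphisms of this Hodge structure form a space of dimension $\rho$. We fix a basis $\phi_1=1,\phi_2,\dots,\phi_\rho$ and denote by $\Phi$ its complex span. The $\phi_i$ act on $V$ as self-adjoint operators, and it follows that $\Phi$ acts faithfully on $V$.

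Set $W:=V\oplus\C\,dt$, and write $\ul w\in V$ for the first component of $w\in W$. We view $W$ as a space of sections of $\Omega^1_S|_{C_t}$. For $w,w'\in W$ define $m(w,w')\in H^0(K_{C_t})$ by
$$
w\wedge w'=dt\wedge m(w,w')\quad\text{along }C_t .
$$
These are the adjoint forms of Collino and Pirola \cite{CP}.

\begin{prop}\label{prop:AJ}
There are linear forms $\ell_1,\dots,\ell_\rho$ on $V$, depending holomorphically on $t$, with the following property. For $w=\ul w+c\,dt$ set
$$
\phi_w:=c+\sum_i\ell_i(\ul w)\phi_i\in\Phi .
$$
Then for all $w,w'\in W$ and all $t\in T$ one has
\begin{equation}\label{eq:AJ}
\pi\, m(w,w')=\phi_w\,\ul w'-\phi_{w'}\,\ul w .
\end{equation}
\end{prop}

\begin{proof}
Consider the morphism of Hodge structures
$$
\nu:=f_*a^*\colon H^3(A,\Q)\longrightarrow H^1(B,\Q)(-1).
$$
Use $Q$ to identify $H^1(A,\Q)$ with its dual, up to a Tate twist. Divisor classes then correspond to the alternating forms $Q(\phi\,\cdot,\cdot)$, with $\phi$ a symmetric endomorphism. The image of the transpose of $\nu$ becomes a sub-Hodge structure of $H^3(A,\Q)$ with no $(3,0)$ part. By (D) and the semisimplicity of polarizable Hodge structures, the transpose lifts to $H^1(A,\Q)\otimes\NS(A)$. This means that
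$$
\nu=\sum_i\beta_i\wedge Q(\phi_i\,\cdot,\cdot)
$$
for some morphisms of Hodge structures $\beta_i\colon H^1(A,\Q)\to H^1(B,\Q)$. As $V$ is isotropic for $Q$, for $x,y,z\in V$ we get
\begin{equation}\label{eq:nu}
\nu(x\wedge y\wedge\bar z)=\sum_i\big(Q(\phi_iy,\bar z)\,\beta_i(x)-Q(\phi_ix,\bar z)\,\beta_i(y)\big).
\end{equation}

The current $f_*(x\wedge y\wedge\bar z)$ is closed and of type $(1,0)$, so it is a holomorphic $1$-form on $B$. Hence \eqref{eq:nu} is an equality of holomorphic forms. Over $T$ its left-hand side is $\big(\int_{C_t}m(x,y)\wedge\bar z\big)\,dt$. Writing $\beta_i(x)=\ell_i(x)\,dt$, we obtain \eqref{eq:AJ} for $w,w'\in V$. The general case follows from $m(dt,y)=y$.
\end{proof}

For $t\in T$ we define
\begin{align*}
W_0(t)&:=\{w\in W\mid\phi_w=0\},\\
V_0(t)&:=\{x\in V\mid \ell_2(x)=\dots=\ell_\rho(x)=0\}.
\end{align*}
The map $w\mapsto\ul w$ is an isomorphism $W_0(t)\to V_0(t)$, with inverse $x\mapsto x-\ell_1(x)\,dt$. After shrinking $T$ these spaces have constant dimension $n$, and
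\begin{equation}\label{eq:n}
n\ge q-\rho+1 .
\end{equation}

\subsection{Reduction to a vector field with poles}\label{ssec:field}

The next two lemmas adapt the argument of Xiao and Pirola (\cite{X2}, \cite{Pi}).

\begin{lem}\label{lem:rank2}
If for some $t$ the subsheaf of $\Omega^1_S|_{C_t}$ generated by $W_0(t)$ does not have rank one, then $p\ge n-1$.
\end{lem}

\begin{proof}
We may assume $n>0$. The subsheaf is then a globally generated vector bundle of rank two on a curve, so a general $w\in W_0(t)$ is a nowhere vanishing section of it. Hence the map $w'\mapsto m(w,w')$ on $W_0(t)$ has kernel $\C w$. By \eqref{eq:AJ} its image lies in $P_t$.
\end{proof}

For the rest of this section we assume that $W_0(t)$ generates a subsheaf of rank one for every $t\in T$. Choose a nowhere zero holomorphic section $w_0(t)$ of the bundle $W_0$. Since $dt\wedge w_0$ does not vanish identically on any fibre, there is a unique meromorphic vector field $\partial$ on $f^{-1}(T)$ with
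$$
dt(\partial)=1,\qquad w_0(\partial)=0,
$$
and its polar locus contains no fibre. Every element of $W_0(t)$ annihilates $\partial$ along $C_t$.

For $w\in W$ set $\lambda_w:=w(\partial)$, a meromorphic function. Contraction with $\partial$ gives $m(w,w')=\lambda_w\ul w'-\lambda_{w'}\ul w$. Take $w'\in W_0(t)$ and apply \eqref{eq:AJ}. We find that, for all $w\in W$ and $x\in V_0(t)$,
\begin{equation}\label{eq:toeplitz}
\lambda_wx\in H^0(K_{C_t})\qquad\text{and}\qquad\pi(\lambda_wx)=\phi_wx .
\end{equation}
Note also that
\begin{equation}\label{eq:const}
\lambda_x=\ell_1(x)\ \text{ on }C_t,\qquad\text{for }x\in V_0(t).
\end{equation}

\begin{lem}\label{lem:transl}
If all the functions $\lambda_x$, $x\in V$, are constant on the fibres, then $g\ge2q-1$.
\end{lem}

\begin{proof}
The assumption says that $da(\partial)$ is a holomorphic function $v(t)$ with values in the Lie algebra of $A$. Then the map
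$$
b:=a-\exp\Big(\int v\,dt\Big)\colon f^{-1}(T)\longrightarrow A
$$
satisfies $db(\partial)=0$, so it has rank at most one. Apply the constant rank theorem at a point where $b$ is immersive on the fibre. After shrinking $T$, the irreducible curves $b(C_t)$ share an open subset, so they all coincide with one curve $\Gamma$.

The curve $\Gamma$ generates $A$, hence its geometric genus is at least $q$. Since $f$ is not isotrivial, the map $C_t\to\Gamma$ has degree at least two for some $t$. The Hurwitz formula gives $g-1\ge2(q-1)$.
\end{proof}

\subsection{A positivity argument}\label{ssec:pos}

The following lemma is modelled on the usual proof that a subnormal operator is hyponormal.

\begin{lem}\label{lem:normal}
Fix $t\in T$ and $w\in W$. Suppose that $\lambda:=\lambda_w$ is not constant on $C_t$ and that $\phi:=\phi_w$ commutes with its adjoint $\phi^*$. If $x\in V_0(t)$ satisfies
$$
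\lambda x=\phi x\qquad\text{and}\qquad\phi^*x\in V_0(t),
$$
then $x=0$.
\end{lem}

\begin{proof}
Set $y:=\phi^*x$. The $(1,0)$-form $\bar\lambda x$ is square integrable, and
$$
\|\bar\lambda x\|=\|\lambda x\|=\|\phi x\|=\|y\|.
$$
Applying \eqref{eq:toeplitz} to $y$, we obtain
$$
\langle\bar\lambda x,y\rangle=\langle x,\lambda y\rangle=\langle x,\phi y\rangle=\|y\|^2 .
$$
Hence $\|\bar\lambda x-y\|=0$. If $x\neq0$, then $\bar\lambda=y/x$ is meromorphic and $\lambda$ is constant, a contradiction.
\end{proof}

We shall use this for all $w$ at once, through a variant of Hopf's lemma on bilinear maps.

\begin{lem}\label{lem:hopf}
Let $X,P,Y,Z$ be complex vector spaces with $\dim X=n$, $\dim P=p$, $\dim Z=s\ge1$ and $\dim Y\le s$. Let $\alpha\colon Z\times X\to P$ be bilinear, and let $\beta\colon Z\times X\to Y$ be antilinear in the first variable and linear in the second. If $\alpha$ and $\beta$ have no common zero $(z,x)$ with $z\ne0$ and $x\neq0$, then $p\ge n-2$.
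\end{lem}

\begin{proof}
We may enlarge $Y$ so that $\dim Y=s$. On the space $\pp^{s-1}$ of lines in $Z$, the pair $(\alpha,\beta)$ defines an injective map of topological complex vector bundles
$$
X\otimes\mathcal O\longrightarrow \big(P\otimes\mathcal O(1)\big)\oplus\big(Y\otimes\overline{\mathcal O(1)}\big).
$$
The cokernel has rank $p+s-n$. Its total Chern class is the image in $\mathbb Z[h]/(h^s)$ of the polynomial
$$
F(h):=(1+h)^p(1-h)^s=\sum_jc_jh^j .
$$
Suppose that $p\le n-3$. Then the rank is at most $s-3$, so $s\ge3$ and $c_{s-2}=c_{s-1}=0$. The identity $(1-h^2)F'=(p-s-(p+s)h)F$ gives the recurrence of the Krawtchouk polynomials,
$$
(p+s-j+1)\,c_{j-1}=(p-s)\,c_j-(j+1)\,c_{j+1}.
$$
Using it for $j=s-2,\dots,1$ we reach $c_0=0$, which is absurd.
\end{proof}

\subsection{Differentiation along the base}\label{ssec:diff}

Fix $t_0\in T$ and let $R$ be the field of germs of meromorphic functions at $t_0$. We consider meromorphic relative $1$-forms near $C_{t_0}$, and denote by $\cH$ the space of those with no horizontal poles. It has dimension $g$ over $R$ and contains $\cV:=V\otimes R$. Let $\cV_0\subseteq\cV$ be the subspace defined by $\ell_2,\dots,\ell_\rho$. From now on a prime denotes the derivative with respect to $t$.

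For $z\in V$ the class of $\bar z$ on $C_t$ is flat, so $\int_{C_t}\eta\wedge\bar z$ is a linear combination, with constant coefficients, of the periods of $\eta$. Therefore $\pi$ induces an $R$-linear projection $\cH\to\cV$. Its kernel $\cP$ has dimension $p$.

Since $\partial t=1$, the Lie derivative along $\partial$ acts on meromorphic relative $1$-forms. We denote it by $\cL$. Besides the Leibniz rule, it satisfies:
\begin{align}
\cL x&=x' &&\text{for }x\in\cV_0,\label{eq:L1}\\
\pi(\cL\eta)&=(\pi\eta)' &&\text{if }\eta\in\cH\text{ and }\cL\eta\in\cH.\label{eq:L2}
\end{align}
Indeed, the forms in $V$ are closed, so Cartan's formula gives $\cL x=x'+d\lambda_x$, and the last term vanishes on the fibres by \eqref{eq:const}. For \eqref{eq:L2}, use the identity $\frac d{dt}\int_{\gamma_t}\eta=\int_{\gamma_t}\cL\eta$, valid for a continuous family of cycles $\gamma_t\subset C_t$ avoiding the poles of $\partial$.

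In general $\cL$ creates poles. To keep track of them we use the $R$-subspaces
$$
\cH_j:=\{\eta\mid\cL^i\eta\in\cH\text{ for }0\le i\le j\},\qquad j\ge0 .
$$

\begin{lem}\label{lem:poles}
Let $w\in V$ and set $\lambda:=\lambda_w$.
\begin{itemize}
\item[(i)] If $\eta\in\cH_{j+1}$ and $\lambda\eta\in\cH_j$, then $(\partial^i\lambda)\,\eta\in\cH_{j-i}$ for $0\le i\le j$.
\item[(ii)] If $\lambda$ is not constant on the general fibre, then $1,\lambda,\partial\lambda,\partial^2\lambda,\dots$ are linearly independent over $R$.
\end{itemize}
\end{lem}

\begin{proof}
Horizontal poles can only appear along the polar curves of $\partial$. We work at a general point of such a curve $\Delta$, and write $\ord$ for the order along $\Delta$.

We first put $\partial$ in normal form. In coordinates $(v,t)$ with $\Delta=\{v=0\}$ we have $\partial=\partial_t+c\,v^{1-e}\partial_v$, where $c$ is a unit and $e\ge2$. The field $v^{e-1}\partial$ is holomorphic and transverse to $\Delta$, so it has a holomorphic first integral $z$ that equals $-t$ on $\Delta$. The function $y:=z+t$ vanishes on $\Delta$ and satisfies $\partial y=1$, which forces $\ord y=e$. Setting $u:=y^{1/e}$, in the coordinates $(u,t)$ we get
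$$
\partial=\partial_t+\tfrac1e\,u^{1-e}\partial_u .
$$

This field is invariant under multiplication of $u$ by $e$-th roots of unity. For a function or relative form $\xi$, let $\xi^+$ be its average under this action, and set $\xi^-:=\xi-\xi^+$. Invariant holomorphic functions and relative forms are holomorphic in $(y,t)$, where $\partial=\partial_t+\partial_y$. So they stay holomorphic under $\partial$ and $\cL$. On the other hand, $\xi^-$ involves only terms $u^k$, respectively $u^{k-1}du$, with $e\nmid k$. So $\partial$, respectively $\cL$, lowers its order by exactly $e$. It follows that the condition defining $\cH_j$ along $\Delta$ is
\begin{equation}\label{eq:local}
\eta^+\text{ is holomorphic}\qquad\text{and}\qquad\ord\eta^-\ge je .
\end{equation}
Moreover $\ord\lambda\ge1-e$, because $w$ is holomorphic. In particular $\lambda^+$ is holomorphic.

\smallskip

(i) Write
$$
\lambda\eta=\lambda^+\eta^++\lambda^-\eta^++\lambda\eta^- .
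$$
The first term is invariant, the second has average zero, and the third has order greater than $je$ because $\eta\in\cH_{j+1}$. Thus $\lambda\eta\in\cH_j$ implies $\ord(\lambda^-\eta^+)\ge je$. Since also $\ord(\lambda^-\eta^-)>je$, we get $\ord(\lambda^-\eta)\ge je$, and therefore
$$
\ord\big((\partial^i\lambda^-)\,\eta\big)\ge(j-i)e .
$$
The function $\partial^i\lambda^+$ is invariant and holomorphic. Hence both $(\partial^i\lambda^-)\eta$ and $(\partial^i\lambda^+)\eta$ satisfy \eqref{eq:local} with $j-i$ in place of $j$.

\smallskip

(ii) Take for $\Delta$ a polar curve of $\lambda$. The numbers $\ord\partial^i\lambda=\ord\lambda-ie$ are negative and distinct, while the non-zero elements of $R$ have order zero.
\end{proof}

\section{Proof of the main result}

We keep the notation of the previous section. If Lemma \ref{lem:rank2} applies, then \eqref{eq:n} gives $2q\le g+\rho$. If Lemma \ref{lem:transl} applies, then $2q\le g+1$. In either case both statements of Theorem \ref{main} hold.

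So we may assume that $W_0(t)$ generates a subsheaf of rank one for every $t$, and that some function $\lambda_w$, $w\in V$, is not constant on the general fibre. By \eqref{eq:const} this forces $\rho\ge2$.

\subsection{The commutative case}

We prove (b). Fix a general $t$ and drop it from the notation. Let $U\subseteq W$ be the kernel of the map $w\mapsto\lambda_w|_C$; it contains $W_0$. Choose a complement $Z$ of $U\oplus\C\,dt$ in $W$. Then
$$
s:=\dim Z=q-\dim U\ge1,
$$
and $\lambda_w$ is not constant for $0\neq w\in Z$.

The operators $\phi_i$ are self-adjoint and commute. Hence there is an orthonormal basis of $V$ in which all the elements of $\Phi$ are diagonal. Set
$$
V_1:=\bigcap_{u\in U}\ker\phi_u .
$$
This space is spanned by basis vectors, so it is stable under every $\phi_w^*$. By \eqref{eq:toeplitz} it contains $V_0$.

The map $u\mapsto\phi_u$ has kernel $W_0$, so the $\phi_u$, $u\in U$, form a space of diagonal matrices of dimension $q-s-n$. Thus $V_1$ has codimension at least $q-s-n$ in $V$, that is,
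$$
\dim V_1/V_0\le s .
$$

Now define
\begin{align*}
\alpha&\colon Z\times V_0\longrightarrow P, & \alpha(w,x)&:=\lambda_wx-\phi_wx,\\
\beta&\colon Z\times V_0\longrightarrow V_1/V_0, & \beta(w,x)&:=\phi_w^*x \bmod V_0 .
\end{align*}
The map $\alpha$ takes values in $P$ by \eqref{eq:toeplitz}. By Lemma \ref{lem:normal}, $\alpha$ and $\beta$ have no common zero with $w\ne0$ and $x\ne0$. Lemma \ref{lem:hopf} and \eqref{eq:n} give
$$
g-q=p\ge n-2\ge q-\rho-1,
$$
which is (b).

\subsection{The general case}

We prove (a). All dimensions below are taken over the field $R$ of \S\ref{ssec:diff}. Set $r:=\rho-1\ge1$. Fix $w\in V$ such that $\lambda:=\lambda_w$ is not constant on the general fibre, and set $\phi:=\phi_w\in\Phi\otimes R$.

The map $x\mapsto\lambda x-\phi x$ sends $\cV_0$ to $\cP$, but we no longer have a bound on its kernel. We compensate for this with a second map to $\cP$, which is injective but is defined on a smaller space.

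For $j\ge0$ set
\begin{align*}
\cU_j&:=\{x\in\cV\mid x^{(k)}\in\cV_0\text{ for }0\le k<j\},\\
\cY_j&:=\{x\in\cU_{j+1}\mid\lambda x\in\cH_j\}.
\end{align*}
By the Leibniz rule, $\cU_j$ is cut out by the linear forms $\ell_i^{(k)}$ with $2\le i\le\rho$ and $0\le k<j$. So it is an $R$-subspace of codimension at most $jr$. By \eqref{eq:L1} we have $\cU_j\subseteq\cH_j$. The $\cY_j$ form a decreasing sequence of $R$-subspaces, with $\cY_0=\cV_0$. Lemma \ref{lem:poles}(i) gives
\begin{equation}\label{eq:Y}
(\partial^i\lambda)\,\cY_j\subseteq\cH_{j-i}\qquad\text{for }0\le i\le j .
\end{equation}
If $x\in\cY_j$ with $j\ge1$, then $x'\in\cY_{j-1}$. Indeed $x'\in\cU_j$, and
$$
\lambda x'=\cL(\lambda x)-(\partial\lambda)\,x\in\cH_{j-1}.
$$

We claim that
\begin{equation}\label{eq:higher}
\pi\big((\partial^i\lambda)\,x\big)=\phi^{(i)}x\qquad\text{for }x\in\cY_i .
\end{equation}
For $i=0$ this is \eqref{eq:toeplitz}. Assume it for $i$, and let $x\in\cY_{i+1}$. Then $(\partial^i\lambda)x\in\cH_1$ by \eqref{eq:Y}, and both $x$ and $x'$ lie in $\cY_i$. Using \eqref{eq:L1} and \eqref{eq:L2} we get
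\begin{align*}
\pi\big((\partial^{i+1}\lambda)\,x\big)
&=\pi\,\cL\big((\partial^i\lambda)\,x\big)-\pi\big((\partial^i\lambda)\,x'\big)\\
&=(\phi^{(i)}x)'-\phi^{(i)}x'=\phi^{(i+1)}x ,
\end{align*}
which proves the claim.

The space $\Phi\otimes R$ has dimension $r+1$. So there is a relation
$$
c+c_0\phi+c_1\phi'+\dots+c_r\phi^{(r)}=0
$$
with coefficients in $R$, not all zero. Set
$$
\mu:=c+c_0\lambda+c_1\partial\lambda+\dots+c_r\partial^r\lambda .
$$
By Lemma \ref{lem:poles}(ii), $\mu\ne0$. By \eqref{eq:Y} and \eqref{eq:higher}, multiplication by $\mu$ is an injection
\begin{equation}\label{eq:mu}
\cY_{j+r}\hookrightarrow\cP\cap\cH_j\qquad\text{for every }j\ge0 .
\end{equation}

It remains to count dimensions. Let $k\ge1$ be an integer and set
$$
N:=kr,\qquad\cX:=\{x\in\cU_{N+1}\mid\phi x\in\cU_N\},\qquad\cX_j:=\cX\cap\cY_j .
$$
Then $\cX_0=\cX$ and $\dim\cX\ge q-(2N+1)r$. For $x\in\cX$ and $j\le N$ we have $\phi x\in\cH_j$. Hence the map
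$$
\cX\longrightarrow\cP/(\cP\cap\cH_j),\qquad x\longmapsto\lambda x-\phi x,
$$
has kernel exactly $\cX_j$. Together with \eqref{eq:mu}, this gives
$$
p\ge\dim\cX-\dim\cX_j+\dim\cX_{j+r}\qquad\text{for }0\le j\le N-r .
$$
Average these inequalities over $j=0,r,\dots,(k-1)r$. The sum telescopes, and we find
$$
p\ge\Big(1-\frac1k\Big)\dim\cX\ge q-\frac qk-2(k-1)r^2-r .
$$
Choose $k:=\lceil\sqrt{q/2}\,/\,r\rceil$. Then $q/k$ and $2(k-1)r^2$ are both at most $r\sqrt{2q}$. Since $p=g-q$ and $1\le q\le g$, we conclude that
$$
q\le\frac g2+r\Big(\sqrt{2q}+\frac12\Big)\le\frac g2+2(\rho-1)\sqrt g .
$$
This proves (a) and completes the proof of Theorem \ref{main}. \qed

\begin{rem}
Condition (D) was used only in Proposition \ref{prop:AJ}, and only for the image of the transpose of $\nu$. It is therefore enough to require it for those sub-Hodge structures of $H^3(A,\Q)$ that are isomorphic to a sub-Hodge structure of $H^1(B,\Q)(-1)$.
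\end{rem}

\end{document}
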